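\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\numberwithin{equation}{section}
\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\operatorname{card}}
\newcommand{\coef}{\operatorname{coef}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Semi-algebraic multi-persistence]{A short proof of the singly exponential bounds for semi-algebraic multi-persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filter a closed and bounded semi-algebraic subset of $\R^n$, where $\R$ is real closed, by $p$ continuous semi-algebraic functions. Banerjee and Basu showed that the resulting persistence module and its barcode, in degree $\ell$, can be described and computed with complexity $(sd)^{n^{O(\ell)}p^{O(1)}}$. Their proof runs algorithms for contractible covers and simplicial replacement with parameters. We give a short proof in which the partition of the parameter space comes from quantifier elimination alone, and homology is computed only for finitely many fixed sets. One partition serves all degrees, so the bound on the description complexity improves to $(sd)^{(np)^{O(1)}}$. The speed bounds of Banerjee and Basu also follow.
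\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A semi-algebraic filtration has infinitely many sublevel sets, but its persistent homology has a finite description. Triangulation gives one of doubly exponential size. Singly exponential bounds were obtained by Basu and Karisani \cite{BK2} for one parameter, and by Banerjee and Basu \cite{BB} for any number of parameters.

In this paper we reprove the theorems of \cite{BB} from three observations.
\begin{enumerate}[(1)]
\item Nearby sublevel sets have the same homology if their Hausdorff distance is small compared to their weak feature sizes. This is a first-order condition, so quantifier elimination yields a partition along whose cells homology can be transported.
\item Each value of the barcode depends on at most $2p+2$ sublevel sets.
\item The monodromy of the transport is removed by $p$ explicit flows, defined by iterated Jacobian determinants.
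\end{enumerate}
The third is needed only for the module, and not for its barcode. We first recall the definitions of \cite{BB}.

\subsection{Multi-parameter barcodes}
Fix a real closed field $\R$, and a field $\kk$ of coefficients for homology. Paths and homotopies over $\R$ are continuous and semi-algebraic. Let $S\subset\R^n$ be a closed and bounded semi-algebraic set and $\mathbf f:S\to\R^p$ a continuous semi-algebraic map. Write $\preceq$ for the product order, and $\prec$ for ``$\preceq$ and $\ne$''. Put
\[
S_y=\{x\in S\mid \mathbf f(x)\preceq y\},\qquad \bP(y)=\HH_\ell(S_y).
\]
Together with the maps $\iota^{y,y'}:\bP(y)\to\bP(y')$ induced by inclusion for $y\preceq y'$, these spaces form the poset module $\bP=\bP_{S,\mathbf f,\ell}$.

Let $\one=(1,\ldots,1)$ and $\PP_p=(-1,1)^p\cup\{\one\}$. In the sums below all indices lie in $\PP_p$. For $a\preceq b$ in $(-1,1)^p$ set
\[
M^{a,b}=\sum_{a'\prec a}(\iota^{a,b})^{-1}(\im\iota^{a',b}),\qquad
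N^{a,b}=\sum_{a'\prec a\preceq b'\prec b}(\iota^{a,b'})^{-1}(\im\iota^{a',b'}).
\]
The \emph{barcode} $\mu=\mu_\ell(S,\mathbf f)$ is given by\footnote{One may also admit $b'=\one$ in the last sum, with $M^{a,\one}$ given by the same formula as $M^{a,b}$. This replaces $K$ by $\ker\iota^{a,\one}$ in the last line of \eqref{eq:mu} and changes nothing else.}
\[
\mu(a,b)=\dim\bigl(M^{a,b}/N^{a,b}\bigr),\qquad
\mu(a,\one)=\dim\Bigl(\bP(a)\Big/\sum_{a\preceq b'\prec\one}M^{a,b'}\Bigr).
\]

\subsection{Constructible functions and poset modules, and their complexity}
A \emph{cell} of a finite set of polynomials $\mathcal F$ is a semi-algebraically connected component of the realization of a sign condition on $\mathcal F$. Any two points of a cell are joined by a path in it. A function is \emph{constructible with complexity $\le B$} if, for some $\mathcal F$ with $\card(\mathcal F)\deg(\mathcal F)\le B$, its domain is a union of cells of $\mathcal F$ and it is constant on each of them.

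A poset module is \emph{constructible with complexity $\le B$} if its spaces have bases in which the matrix of $\iota^{y,y'}$, padded by zeros to a fixed size, is such a function of $(y,y')$.

\subsection{Model of computation and notation}
Input polynomials have coefficients in an ordered domain $\D\subset\R$. The complexity of an algorithm is its number of arithmetic operations and comparisons in $\D$. A \emph{closed formula} is a disjunction of conjunctions of weak polynomial inequalities.

Throughout, $S$ and the graph of $\mathbf f$ are given by closed formulas involving at most $s$ polynomials of degree at most $d$. In complexity bounds we take $s,d,n\ge2$ and read $O(\ell)$ as $O(\ell+1)$. A quantity is \emph{small} if it is at most $(sd)^{(np)^{O(1)}}$.

\subsection{Quantitative results}
\begin{theorem}\label{thm:module}
For every $\ell\ge0$, the module $\bP_{S,\mathbf f,\ell}$ and its restriction to $\PP_p$ are constructible with complexity $(sd)^{(np)^{O(1)}}$.
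\end{theorem}

\begin{theorem}\label{thm:barcode}
For every $\ell\ge0$, the barcode $\mu_\ell(S,\mathbf f)$ is constructible with complexity $(sd)^{(np)^{O(1)}}$.
\end{theorem}

These imply \cite[Theorems 1 and 2]{BB}, where the exponent is $n^{O(\ell)}p^{O(1)}$.

\subsection{Algorithmic result}
Part (a) below is \cite[Theorem 3]{BB}, and part (b) is the construction of \cite[Section 3.1]{BB}.

\begin{theorem}\label{thm:alg}
From $\ell$ and the formulas for $S$ and $\mathbf f$, the following can be computed with complexity $(sd)^{n^{O(\ell)}p^{O(1)}}$.
\begin{enumerate}[(a)]
\item A set $\mathcal D'\subset\D[Y,Y']$ as in Theorem~\ref{thm:barcode}, and the value of $\mu_\ell(S,\mathbf f)$ on each cell in its domain.
\item A set $\mathcal D\subset\D[Y,Y']$ as in Theorem~\ref{thm:module}, and the matrix of $\iota^{y,y'}$ on each cell on which $y\preceq y'$.
\end{enumerate}
Both sets have small cardinality and degree, and contain $Y_i\pm1$, $Y_i'\pm1$ and $Y_i-Y_i'$ for $1\le i\le p$.
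\end{theorem}

\subsection{Bounding speeds}
A tuple $T=(t_1,\ldots,t_N)\in(\R^p)^N$ induces an order relation on $\{1,\ldots,N\}$ and a module $j\mapsto\bP(t_j)$. Two such modules are \emph{strongly equivalent} if the relations are equal and the modules are isomorphic. The next theorem contains \cite[Theorems 4 and 5]{BB}.

\begin{theorem}\label{thm:speed}
Fix $\ell$. As $T$ varies, at most $(CN)^{pN}$ strong equivalence classes occur, with $C$ small. If $S$ and $\mathbf f$ vary as well, at most $(C'N)^{pN+c}$ occur, where $C'$ and $c$ depend only on $n,p,s,d$. Both bounds are $N^{(1+o(1))pN}$.
\end{theorem}

\section{Background, significance and prior work}

\subsection{Algorithms with and without parameters}
The proof in \cite{BB} needs parametrized versions of the covering algorithm of \cite{BPR2} and of the recursive simplicial replacement algorithm of \cite{BK1}. Their analysis is only outlined there. They are run over $\R^p$ and again over $\R^p\times\R^p$, and the barcode is then extracted from the module by a further elimination.

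Here Theorems~\ref{thm:module}, \ref{thm:barcode} and \ref{thm:speed} use no algorithm for homology at all, which is why $\ell$ disappears from their bounds. Theorem~\ref{thm:alg} calls the published, parameter-free algorithm of \cite{BK1} to evaluate functions already known to be constant on cells. Some such input is unavoidable: for $\mathbf f=0$, the value $\mu(0,\one)$ is the $\ell$-th Betti number of $S$.

\subsection{Prior work}
The plan of partitioning first and computing homology afterwards is that of \cite{BK2} for $p=1$. The closest precursor of Proposition~\ref{prop:transport} is the bound of Basu and Vorobjov \cite{BV} on the number of homotopy types of fibres, proved by infinitesimal perturbation.

We use instead the critical point theory of distance functions \cite{Fu,Grove}. Comparing homology through nested offsets below the weak feature size is an idea of Chazal and Lieutier \cite{CL} and of Cohen-Steiner, Edelsbrunner and Harer \cite{CEH}. The latter paper also reads multiplicities off finitely many nearby sublevel sets when $p=1$.

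Lemma~\ref{lem:loops} is a weak but elementary substitute for the parametrized paths of \cite{BPR2}. Iterated Jacobians are familiar from Thom--Boardman singularities and from Khovanskii's method \cite{Kh}, and the function $\phi_0$ below resembles the routing function of \cite{HRSS}. Proposition~\ref{prop:finite} is a variant of results in \cite{BK3}; its grid argument takes the place of the construction of Gabrielov and Vorobjov \cite{GV}. The counting in Section~\ref{sec:speed} follows \cite{BB}.

\section{Proofs of Theorems \ref{thm:module}, \ref{thm:barcode} and \ref{thm:alg}}

\subsection{Algorithmic preliminaries}
In the next three facts, the input involves at most $s$ polynomials over $\D$, of degree at most $d$, in $m\geq 2$ variables in all. Each complexity bound also bounds the number and the degrees of the output polynomials.

\begin{fact}[{\cite[Chapter 14]{BPR}}]\label{fact:qe}
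A formula with a bounded number of quantifier blocks can be converted to an equivalent quantifier-free formula with complexity $(sd)^{m^{O(1)}}$.
\end{fact}

\begin{fact}[{\cite[Chapters 13 and 16]{BPR}}]\label{fact:cells}
With complexity $(sd)^{m^{O(1)}}$ one can list the realizable sign conditions and compute a point in each cell. With the same complexity one can decide whether two given points lie in the same cell and, if so, compute a path joining them in it. Points and graphs of paths are described by formulas over $\D$.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{BK1}}]\label{fact:bk}
Given $\ell\le m$ and closed formulas defining $W_1,\ldots,W_N\subset\R^m$, one can compute with complexity $(Nsd)^{m^{O(\ell)}}$ a simplicial complex with subcomplexes $\Sigma_J$, $J\subset\{1,\ldots,N\}$, such that the diagrams $J\mapsto\HH_i(\Sigma_J)$ and $J\mapsto\HH_i(\bigcup_{j\in J}W_j)$ are isomorphic for $i\le\ell$.
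\end{fact}

Fact~\ref{fact:bk} is stated in \cite{BK1} as a zigzag of maps inducing isomorphisms in integral homology up to degree $\ell$. The universal coefficient theorem gives it over $\kk$. Only the proof of Theorem~\ref{thm:alg} uses Facts~\ref{fact:cells} and~\ref{fact:bk}. Note that a bounded number of applications of Facts~\ref{fact:qe} and~\ref{fact:cells}, in $O(n+p)$ variables, keeps small quantities small.

A statement about $\eps=(\eps_1,\ldots,\eps_k)\in\R_{>0}^k$ holds \emph{eventually} if it holds for all sufficiently small $\eps_1$, all $\eps_2$ sufficiently small in terms of $\eps_1$, and so on. Finitely many statements that hold eventually do so simultaneously. For a finite set $\mathcal F\subset\D[Y,E_1,\ldots,E_k]$, let $\coef(\mathcal F)\subset\D[Y]$ consist of the coefficients of its members as polynomials in $E$.

\begin{lemma}\label{lem:uniform}
Let $V$ be a closed and bounded semi-algebraic subset of a cell of $\coef(\mathcal F)$. There is a sign condition that $\mathcal F$ eventually takes on all of $V\times\{\eps\}$. In particular, if a quantifier-free formula in $\mathcal F$ holds eventually at some $y\in V$, then eventually it holds at all $y\in V$ at once.
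\end{lemma}

\begin{proof}
On $V$, each coefficient either vanishes identically, or has constant sign and is bounded and bounded away from $0$. Of two distinct monomials in $\eps$, one eventually exceeds any given multiple of the other. So each member of $\mathcal F$ either vanishes, or has one term that eventually determines its sign on all of $V$.
\end{proof}

\subsection{Topological preliminaries}
The following standard principle lets us do topology over $\mathbb R$.

\begin{lemma}[Transfer]\label{lem:transfer}
Consider pairs $A'\subset A$ of closed and bounded semi-algebraic sets given by fixed formulas, whose coefficients obey a first-order condition. If over $\mathbb R$ the inclusion is always a homology isomorphism, or always null-homotopic, then the same holds over $\R$.
\end{lemma}

\begin{proof}
Triangulate a pair given over $\R$. The existence of admissible coefficients, with a triangulation of the same format by the same simplicial pair, is a first-order sentence. It is therefore true over $\mathbb R$. Both conclusions depend only on the simplicial pair, the second by simplicial approximation.
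\end{proof}

For a closed and bounded semi-algebraic set $A\subset\R^m$, put $A^\rho=\{x\mid\dist(x,A)\le\rho\}$, with $\emptyset^\rho=\emptyset$. A point $x\notin A$ is \emph{critical} if no vector $v$ satisfies $\langle v,x-w\rangle>0$ for all points $w\in A$ nearest to $x$. We then call $\dist(x,A)$ a \emph{critical distance} of $A$. The least one is the weak feature size. That $r>0$ is a critical distance is expressed by the formula
\[
\exists x\,\forall v\,\exists w\in A\ \forall w'\in A:\quad
|x-w|^2=r^2\le|x-w'|^2\ \wedge\ \langle v,x-w\rangle\le0 .
\]

\begin{lemma}[\cite{Fu,Grove}]\label{lem:wfs}
The set $A$ has finitely many critical distances. If none lies in $(0,\rho]$, then $A\hookrightarrow A^\rho$ is a homology isomorphism.
\end{lemma}

\begin{proof}
If there were infinitely many, semi-algebraic choice would give a $C^1$ arc of critical points $x(t)$, on an open interval, with $\dist(x(t),A)=t$. Let $w\in A$ be nearest to $x(t_0)$. The function $|x(t)-w|^2-t^2$ is nonnegative and vanishes at $t_0$. Hence $\langle x'(t_0),x(t_0)-w\rangle=t_0>0$, and $x(t_0)$ is not critical, a contradiction.

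For the second claim we may take $\R=\mathbb R$. Grove's isotopy lemma \cite{Grove} says that $A^\rho$ deformation retracts onto $A^{\rho'}$ if $0<\rho'<\rho$ and $[\rho',\rho]$ contains no critical distance. Since $A=\bigcap_{\rho'>0}A^{\rho'}$, the claim follows from the continuity of \v Cech cohomology.
\end{proof}

\subsection{Transport along cells}\label{subsec:transport}
Let $X\subset\R^n\times\R^q$ be a closed semi-algebraic set that is bounded over bounded subsets of $\R^q$, with fibres $X_y\subset\R^n$. For a continuous semi-algebraic map $\gamma:B\to\R^q$, put $X_\gamma=\{(x,t)\mid t\in B,\ x\in X_{\gamma(t)}\}$.

\begin{proposition}\label{prop:transport}
If $X$ is defined by $s$ polynomials of degree at most $d$, one can compute with complexity $(sd)^{(nq)^{O(1)}}$ a finite set $\mathcal C\subset\D[Y]$ with the following property. If $B$ is closed, bounded and convex, and $\gamma(B)$ lies in a cell of $\mathcal C$, then each fibre inclusion $X_{\gamma(t)}\hookrightarrow X_\gamma$ is a homology isomorphism.
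\end{proposition}

\begin{proof}
Let $\Theta(y,\rho,\eps)$ be the statement
\begin{quote}
$X_y$ has no critical distance in $(0,3\rho]$, and $X_{y'}\subset X_y^\rho$ whenever $|y'-y|\le\eps$.
\end{quote}
For each $y$ it holds eventually in $(\rho,\eps)$. The first half does so by Lemma~\ref{lem:wfs}. For the second, the set $\{(x,y')\in X\mid |y'-y|\le1,\ \dist(x,X_y)\ge\rho\}$ is closed and bounded and misses the fibre over $y$, so $|y'-y|$ is bounded away from $0$ on it.

Eliminate the quantifiers from $\Theta$, obtaining a formula in polynomials $\mathcal F$, and put $\mathcal C=\coef(\mathcal F)$. Given $\gamma$, Lemma~\ref{lem:uniform} provides one pair $(\rho,\eps)$ such that $\Theta(y,\rho,\eps)$ holds for all $y\in\gamma(B)$. We use only this first-order condition from now on, so we may take $\R=\mathbb R$.

If $y,y'\in\gamma(B)$ and $|y-y'|\le\eps$, then
\[
X_y\subset X_{y'}^{\rho}\subset X_y^{2\rho}\subset X_{y'}^{3\rho}.
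\]
By Lemma~\ref{lem:wfs}, both composites of two consecutive inclusions are homology isomorphisms. Hence so is the middle inclusion, and therefore so is $X_{y'}\hookrightarrow X_y^{2\rho}$.

Let $\pi:X_\gamma\to B$ be the projection, which is proper, and let $t\in B$. Over a neighbourhood of $t$ the fibres of $\pi$ lie in $X_{\gamma(t)}^{2\rho}$. This gives a map from the constant sheaf $\HH^i(X_{\gamma(t)}^{2\rho})$ to $R^i\pi_*\kk$ there. By proper base change and the previous paragraph, it is an isomorphism on stalks. So $R^i\pi_*\kk$ is locally constant. As $B$ is convex, this sheaf is constant and has no higher cohomology. The Leray spectral sequence now shows that the restriction $\HH^i(X_\gamma)\to\HH^i(X_{\gamma(t)})$ is an isomorphism. Dualizing gives the claim.
\end{proof}

For a path $\gamma:[0,1]\to\R^q$ in a cell of $\mathcal C$, define the \emph{transport}
\[
\tau_\gamma:\ \HH_\ell(X_{\gamma(0)})\xrightarrow{\ \cong\ }\HH_\ell(X_\gamma)\xleftarrow{\ \cong\ }\HH_\ell(X_{\gamma(1)}).
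\]
It has two properties.
\begin{enumerate}[(T1)]
\item Transport respects concatenation and reversal. It is the identity for constant paths, and for loops that are null-homotopic in the cell.
\item Let $\gamma,\gamma'$ be paths in possibly different cells, with $X_{\gamma(t)}\subset X_{\gamma'(t)}$ for all $t$. Then $\tau_\gamma$ and $\tau_{\gamma'}$ commute with the maps induced by these inclusions at $t=0$ and $t=1$.
\end{enumerate}
For (T1), suppose that $\gamma=\Gamma\circ\beta$, with $\Gamma:B\to\R^q$ as in the proposition and $\beta$ a path in $B$. The map $X_\gamma\to X_\Gamma$, $(x,t)\mapsto(x,\beta(t))$, shows that $\tau_\gamma$ can be computed through $\HH_\ell(X_\Gamma)$. Take for $B$ an interval, a point or a triangle. Property (T2) holds because $X_\gamma\subset X_{\gamma'}$.

For the rest of this section $X=\{(x,y)\mid x\in S_y\}$, which has a small description by Fact~\ref{fact:qe}. We let $\mathcal C$ be the resulting set together with the polynomials $Y_i\pm1$. Then (T2) applies whenever $\gamma(t)\preceq\gamma'(t)$ for all $t$.

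\subsection{Proof of Theorem~\ref{thm:module}}\label{subsec:module}
To choose bases coherently, we refine $\mathcal C$ until transport around loops becomes trivial.

Let $\Delta\in\D[Y_1,\ldots,Y_p]$ be nonzero, of degree at most $\delta$. Define
\[
\phi_0=\frac{\Delta^2}{(1+|Y|^2)^{\delta+1}},\qquad
\phi_r=\left(\det\Bigl(\frac{\partial\phi_{i-1}}{\partial Y_j}\Bigr)_{1\le i,j\le r}\right)^{2}\quad(1\le r\le p).
\]
Each $\phi_r$ has denominator $(1+|Y|^2)^{\delta_r}$ and a numerator of degree at most $2\delta_r$, where $\delta_0=\delta+1$ and $\delta_r=2\sum_{i<r}(\delta_i+1)$. Thus $\delta_r\le3^r(\delta+2)$. For $\eps=(\eps_0,\ldots,\eps_p)\in\R_{>0}^{p+1}$ and $0\le r\le p$, put
\[
Z_r(y)=\{z\in\R^p\mid \phi_i(z)=\eps_i\text{ for }i<r,\ \ z_j=y_j\text{ for }j>r\}.
\]
In particular $Z_0(y)=\{y\}$. Let $\Omega(y,\eps)$ be the statement that $\phi_r>\eps_r$ on $Z_r(y)$ for every $r$. It has one quantifier block and $O(p)$ polynomials of degree $2^{O(p)}(\delta+1)$.

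\begin{lemma}\label{lem:loops}
\begin{enumerate}[(a)]
\item If $\Delta(y)\ne0$, then $\Omega(y,\eps)$ holds eventually.
\item For fixed $\eps$, every loop in $\{y\mid\Omega(y,\eps)\}$ is null-homotopic in $\{\Delta\ne0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le r\le p$. On the open set $\{\phi_{r-1}>0\}$, the functions
\[
\phi_0,\ldots,\phi_{r-2},\,Y_r,\ldots,Y_p
\]
are local coordinates. Let $\xi_r$ be the vector field $\partial/\partial Y_r$ in these coordinates. It is tangent to the smooth curve
\[
L_r(y)=\{z\mid\phi_{r-1}(z)>0,\ \ \phi_i(z)=\eps_i\text{ for }i<r-1,\ \ z_j=y_j\text{ for }j>r\},
\]
and $Z_r(y)$ is the level set $\phi_{r-1}=\eps_{r-1}$ on this curve. Moreover, $\xi_r\phi_{r-1}$ vanishes exactly where $\phi_r$ does, since both conditions say that $\phi_{r-1}$ cannot replace $Y_r$ as a coordinate.

(a) The condition for $r=0$ is $\phi_0(y)>\eps_0$, which holds eventually. Let $r\ge1$, and fix $\eps_0,\ldots,\eps_{r-2}$. By the semi-algebraic Sard theorem, all but finitely many $\eps_{r-1}$ are regular values of $\phi_{r-1}$ on $L_r(y)$. For such a value, $Z_r(y)$ is finite and $\phi_r>0$ on it. So the $r$-th condition holds for all sufficiently small $\eps_r$.

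(b) Let $V$ be the image of the loop, and let $A=\{\phi_0\ge\eps_0\}$. This is a closed and bounded subset of $\{\Delta\neq0\}$ containing $V$. We show that $V\hookrightarrow A$ is null-homotopic. By Lemma~\ref{lem:transfer} we may take $\R=\mathbb R$.

Starting from the inclusion $h_0$, we construct homotopic maps $h_r:V\to A$ with $h_r(y)\in Z_r(y)$. The point $h_{r-1}(y)$ lies on $L_r(y)$, and $\phi_{r-1}>\eps_{r-1}$ there by $\Omega$. Follow the flow of $\xi_r$ from this point. As long as $\phi_{r-1}\ge\eps_{r-1}$, the trajectory stays in the compact subset $A\cap\{\phi_{r-1}\ge\eps_{r-1}\}$ of the domain of $\xi_r$. Since $Y_r$ grows at unit speed, it must reach a first point with $\phi_{r-1}=\eps_{r-1}$. Call this point $h_r(y)$.

It lies in $Z_r(y)$, so $\phi_r>0$ there by $\Omega$, and the trajectory crosses the level $\eps_{r-1}$ transversally. Hence the hitting time is continuous in $y$, and the flow is a homotopy in $A$ from $h_{r-1}$ to $h_r$.

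Finally, $Z_p(y)$ does not depend on $y$, and it is discrete because $\phi_p>0$ on it. As $V$ is connected, $h_p$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
Let $\Delta$ be the product of the nonzero members of $\mathcal C$, and let $\eta=(\eta_1,\ldots,\eta_p)$. For every $y\in\R^p$ we have $\Delta(y+\eta)\ne0$ eventually. By Lemma~\ref{lem:loops}(a), $\Omega(y+\eta,\eps)$ holds eventually in $(\eta,\eps)$. Eliminate the quantifiers from this formula, and let $\mathcal C'$ consist of $\mathcal C$ and the coefficients of the resulting polynomials with respect to $(\eta,\eps)$. Its cardinality and degree are small.

We claim that $\tau_\gamma$ is the identity for every loop $\gamma$ in a cell of $\mathcal C'$. Let $y=\gamma(0)$. By Lemma~\ref{lem:uniform}, eventually $\Omega(\gamma(t)+\eta,\eps)$ holds for all $t$. By Lemma~\ref{lem:loops}(b), the translated loop $\gamma+\eta$ is then null-homotopic in a component of $\{\Delta\ne0\}$, and so in a cell of $\mathcal C$. Now (T1) and (T2) give
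\[
\iota^{y,y+\eta}\circ\tau_\gamma=\iota^{y,y+\eta}.
\]
Choose $\rho>0$ below all critical distances of $S_y$. Eventually $S_y\subset S_{y+\eta}\subset S_y^\rho$, as in the proof of Proposition~\ref{prop:transport}. Then $\iota^{y,y+\eta}$ is injective by Lemma~\ref{lem:wfs}, and the claim follows.

In each cell $C$ of $\mathcal C'$ choose a point $y_C$ and a basis of $\bP(y_C)$. Transport this basis to all points of $C$ along paths in $C$. By the claim, the result does not depend on the paths. Put
\[
\mathcal D=\mathcal C'(Y)\cup\mathcal C'(Y')\cup\{Y_i-Y_i'\mid1\le i\le p\}.
\]
A path in a cell of $\mathcal D$ on which $y\preceq y'$ is a pair of paths $\gamma\preceq\gamma'$, each in a cell of $\mathcal C'$. By (T2), the matrix of $\iota^{y,y'}$ is the same at its two ends. So this matrix is constant on the cell. The comparable pairs in $\PP_p$ form a union of cells of $\mathcal D$, so the restricted module is covered as well.
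\end{proof}

\subsection{Proofs of Theorems~\ref{thm:barcode} and \ref{thm:alg}}

\begin{proof}[Proof of Theorem~\ref{thm:barcode}]
For $(a,b)$ in the domain of $\mu$, consider the following subspaces of $\bP(a)$, with indices in $\PP_p$:
\[
I=\sum_{a'\prec a}\im\iota^{a',a},\qquad K=\sum_{a\preceq b'\prec b}\ker\iota^{a,b'}.
\]
Since $\iota^{a',b}=\iota^{a,b}\circ\iota^{a',a}$, we have $(\iota^{a,b})^{-1}(\im\iota^{a',b})=\im\iota^{a',a}+\ker\iota^{a,b}$. The definition of $\mu$ becomes
\begin{equation}\label{eq:mu}
\mu(a,b)=\begin{cases}
\dim I&\text{if }a=b,\\
\dim(I+\ker\iota^{a,b})-\dim(I+K)&\text{if }a\prec b\prec\one,\\
\dim\bP(a)-\dim(I+K)&\text{if }b=\one.
\end{cases}
\end{equation}

Let $e_1,\ldots,e_p$ be the standard basis. Let $\mathcal E\subset\D[Y,Y',E]$ consist of the polynomials $Y_i-Y_i'+E$, together with
\[
P(Y-Eu),\quad P(Y'-Eu)\qquad\bigl(P\in\mathcal C,\ u\in\{0,e_1,\ldots,e_p,\one\}\bigr).
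\]
Call $\eps>0$ \emph{admissible} for $(a,b)$ if no nonzero member of $\mathcal E(a,b,\cdot)$ has a root in $(0,\eps]$. Put $U=\{e_i\mid a_i<b_i\}$ if $b\ne\one$, and $U=\{\one\}$ if $b=\one$. For admissible $\eps$ we have $a-\eps e_i\in\PP_p$ and $a\preceq b-\eps u$ for $u\in U$. We claim that
\begin{equation}\label{eq:finite}
I=\sum_{i=1}^p\im\iota^{a-\eps e_i,\,a},\qquad K=\sum_{u\in U}\ker\iota^{a,\,b-\eps u}.
\end{equation}
Indeed, as $\eps$ runs through admissible values, each of the points $a-\eps e_i$ and $b-\eps u$ stays in one cell of $\mathcal C$. By (T2), applied with the constant path at $a$, the summands in \eqref{eq:finite} do not depend on $\eps$. For sufficiently small $\eps$, any given $a'\prec a$ lies below some $a-\eps e_i$, and any given $b'$ with $a\preceq b'\prec b$ lies below some $b-\eps u$. This proves \eqref{eq:finite}.

Put $\mathcal D'=\coef(\mathcal E)$. It has small cardinality and degree and contains $Y_i\pm1$, $Y_i'\pm1$ and $Y_i-Y_i'$. So the domain of $\mu$ is a union of cells, and on each of them the set $U$ and the case in \eqref{eq:mu} are fixed.

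Take a path $(a(t),b(t))$ in such a cell. By Lemma~\ref{lem:uniform}, there is an $\eps$, admissible at both ends, for which the signs of $\mathcal E(a(t),b(t),\eps)$ do not depend on $t$. Each of the paths
\[
a(t)-\eps e_i,\qquad a(t),\qquad b(t)-\eps u,\qquad b(t)
\]
then stays in a cell of $\mathcal C$, and the order relations used in \eqref{eq:finite} persist. By (T2), transport along $a(t)$ carries $I$, $K$ and $\ker\iota^{a,b}$ at one end onto the same spaces at the other. So $\mu$ is constant on the cell.
\end{proof}

It remains to compute the values. Quantifier elimination need not return closed formulas, so we first remove that hypothesis from Fact~\ref{fact:bk}.

\begin{proposition}\label{prop:finite}
Let $A_1,\ldots,A_N\subset\R^m$ be closed and bounded sets, given by quantifier-free formulas in $s$ polynomials of degree at most $d$. The diagram formed by the spaces $\HH_\ell(A_i)$ and all maps induced by inclusions can be computed, up to isomorphism, with complexity $(Nsd)^{m^{O(\ell)}}$.
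\end{proposition}

\begin{proof}
We may assume $\ell\le m$. The critical distances of the $A_i$ form a finite set, so they are among the roots of nonzero univariate polynomials supplied by Fact~\ref{fact:qe}. Cauchy's bound gives $\rho>0$, in the fraction field of $\D$, such that none lies in $(0,4\rho]$.

For $A=A_i$ or $A=A_i^{2\rho}$ we construct a closed formula for a set $W$ with $A\subset W\subset A^{2\rho}$. Describe $A^\rho$ by a quantifier-free formula in nonzero polynomials, and let $\Pi$ be their product. The set $Z=A^\rho\cup\{\Pi=0\}$ has a closed formula: take $\Pi=0$ together with the weak relaxations of the strict sign conditions realized in $A^\rho$. Let $G$ be a product grid with $\deg\Pi+1$ points on each side, inside the ball of radius $\rho$ about $0$. Put
\[
W=\{x\mid x+v\in Z\text{ for all }v\in G\}.
\]
Clearly $A\subset W$. If $x\in W$, then $\Pi(x+v)\ne0$ for some $v\in G$, because $\Pi$ cannot vanish on the whole grid $x+G$. Hence $x+v\in A^\rho$, and $x\in A^{2\rho}$. As a positive Boolean combination of weak inequalities, $W$ is the union of the weak relaxations of the sign conditions realized in it. This is the required closed formula.

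With complexity $(Nsd)^{m^{O(1)}}$ we thus obtain
\[
A_i\subset W_i\subset A_i^{2\rho}\subset W_i'\subset A_i^{4\rho}.
\]
Replace $W_i$ by the union of the $W_j$ with $A_j\subset A_i$, and likewise $W_i'$. The displayed inclusions still hold, and the new sets respect all inclusions among the $A_i$. By Lemma~\ref{lem:wfs}, $\HH_\ell(A_i)$ maps isomorphically onto the image of $\HH_\ell(W_i)\to\HH_\ell(W_i')$, naturally in $i$. These images and the maps between them are obtained from Fact~\ref{fact:bk} by linear algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The sets $\mathcal C'$, $\mathcal D$ and $\mathcal D'$ were constructed above with small complexity, and they have a small number of cells.

(a) For each cell of $\mathcal D'$ in the domain of $\mu$, do the following.
\begin{enumerate}[1.]
\item Take a point $(a,b)$ of the cell. Let $\eps$ be half the least positive root of the nonzero members of $\mathcal E(a,b,\cdot)$.
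\item By Fact~\ref{fact:qe}, compute formulas over $\D$ for the at most $2p+2$ subsets $S_{a-\eps e_i}$, $S_a$, $S_{b-\eps u}$, $S_b$ of $\R^n$.
\item Apply Proposition~\ref{prop:finite} to these sets, and evaluate \eqref{eq:finite} and \eqref{eq:mu}.
\end{enumerate}

(b) Compute the points $y_C$ of Section~\ref{subsec:module}. In each cell of $\mathcal D$ on which $y\preceq y'$, take a point $(y,y')$, say with $y\in C$ and $y'\in C'$. Compute paths $\gamma$ in $C$ from $y_C$ to $y$, and $\gamma'$ in $C'$ from $y_{C'}$ to $y'$. The required matrix is that of $\tau_{\gamma'}^{-1}\circ\iota^{y,y'}\circ\tau_\gamma$. This map is determined by the following inclusions in $\R^{n+1}$:
\[
S_{y_C}\times\{0\}\subset X_\gamma\supset S_y\times\{1\}\subset S_{y'}\times\{1\}\subset X_{\gamma'}\supset S_{y_{C'}}\times\{0\}.
\]
Compute formulas for these sets by Fact~\ref{fact:qe}. Then apply Proposition~\ref{prop:finite} once, to the sets from all cells together, so that each $\bP(y_C)$ receives a single basis.

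In both parts, Proposition~\ref{prop:finite} is applied a small number of times, to inputs of small size in dimension at most $n+1$. The total complexity is
\[
\bigl((sd)^{(np)^{O(1)}}\bigr)^{n^{O(\ell)}}=(sd)^{n^{O(\ell)}p^{O(1)}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:speed}}\label{sec:speed}
We use the fact that $m\ge k$ polynomials of degree at most $\delta$ in $k$ variables have at most $(O(m\delta/k))^k$ cells \cite[Theorem 7.30]{BPR}.

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
In the $pN$ coordinates of $T$, consider the polynomials $P(t_j)$ for $P\in\mathcal C$, and the differences $t_{j,i}-t_{j',i}$. Along a path in one of their cells the order relation is constant, and each $t_j$ stays in a cell of $\mathcal C$. By (T2), the transports form an isomorphism between the modules at the two ends. There are at most $N\card(\mathcal C)+pN^2$ polynomials, of small degree. This gives the first bound.

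For the second, the closed formula for the graph of $\mathbf f$ has boundedly many shapes up to logical equivalence. Fix a shape $\Psi$. Let $\alpha$ consist of the coefficients of its polynomials and one more coordinate $\alpha_0$. Apply Proposition~\ref{prop:transport} to the closed family
\[
X_{(\alpha,y)}=\{(x,z)\in\R^{n+p}\mid\Psi_\alpha(x,z),\ |(x,z)|^2\le\alpha_0,\ z\preceq y\}.
\]
If $\Psi_\alpha$ defines the graph of $\mathbf f$ and $\alpha_0$ is large, then projection identifies these fibres with the sets $S_y$, compatibly with inclusions. Now repeat the first argument with the polynomials $P(\alpha,t_j)$. The number of variables is $pN+c$, where $c$ is the length of $\alpha$.
\end{proof}

\end{document}
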